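\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{co}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{hyp}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{re}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tp}{\operatorname{tp}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{Stable amalgamation over a predicate\\ via finite satisfiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Shelah and Usvyatsov proved that a countable theory which is $n$-stable over a predicate $P$ for every $n$ has $n$-existence for every $n$, with locally constructible amalgams. In particular, it has the Gaifman property. We give a short, self-contained proof of this theorem. The independence theory behind the original argument (definability of types, primary models, stationarization) is replaced by one observation: local constructions preserve finite satisfiability.
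\end{abstract}

\section{Introduction}

Gaifman \cite{Gai74} asked whether a countable theory $T$ that is categorical over a unary predicate $P$ must have, for each model $N$ of the theory of $P$, a model whose $P$-part is $N$. This conclusion is now called the \emph{Gaifman property}. Shelah \cite{She86} treated the case in which categoricity persists in forcing extensions. Pillay's survey \cite{Pil26} gives the history and lists the general question as open.

Shelah and Usvyatsov \cite{SU25} approach the problem through a hierarchy of stability conditions. On the non-structure side, they conjectured that failure of the Gaifman property always yields many models over $P$. Zhang \cite{Zha26} has refuted this as stated, by examples that lie outside the setting of the next theorem. On the structure side, they proved the following.

\begin{theorem}[Shelah--Usvyatsov]\label{thm:intro}
Suppose that $T$ is countable and complete, and that $P$ is very stably embedded. If $T$ is $n$-stable over $P$ for every $n$, then $T$ has the Gaifman property.
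\end{theorem}

Their full result is an amalgamation theorem for finite systems of models, stated below as Theorem \ref{thm:full}. We prove it using only compactness, the L\"owenheim--Skolem theorem, and $\lambda^+$-saturated extensions. The next section gives the setting, explains the simplification, and discusses earlier work. The proof occupies Sections \ref{sec:lc}--\ref{sec:ex}. Section \ref{sec:complete} is a supplement on which the proof does not depend.

\section{Background: existence and systems of models}

\subsection{Setting}

We work in a monster model $\cC$ of a countable complete theory $T$. A \emph{model} is an elementary submodel of $\cC$, and a set is identified with the substructure it carries. We write $P$ for $P^\cC$, $T^P$ for its theory, and $P^A$ for $A\cap P$. The letters $a,b,c,x,y,z,\dots$ may denote finite tuples, and $a\in A$ means that all entries of $a$ lie in $A$.

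The predicate $P$ is \emph{very stably embedded} if it is stably embedded and every $\emptyset$-definable relation on $P$ is $\emptyset$-definable in $T^P$. By the second condition, Morleyizing $T$ changes $T^P$ only by definitions. Accordingly, as in \cite[Section 2.1]{SU25}, we assume throughout that \emph{$T$ has quantifier elimination in a countable relational vocabulary, and $P$ is infinite}. No further use is made of very stable embeddedness.

Two consequences of quantifier elimination will be used freely. First, an elementary extension of a set $A$ can be placed inside $\cC$ over $A$. Second, a statement built from formulas evaluated in $\cC$, using connectives and quantifiers over $A$ or over named subsets of $A$, is first order in the structure $A$. Such statements therefore pass to elementary substructures and extensions.

\subsection{Basic definitions}

These notions go back to \cite{PS85}. We use the form given in \cite[Section 4]{SU22}.

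\begin{de}\label{de:basic}\leavevmode
\begin{enumerate}
\item A set $A$ is \emph{complete} if each formula over $A$ that is satisfied by a tuple from $P$ is satisfied by a tuple from $P^A$.
\item For complete $A$, let $S_*(A)$ consist of the types $\tp(c/A)$ such that $Ac$ is complete and $P^{Ac}=P^A$.
\item A set $A$ is \emph{stable} if it is complete and $|S_*(A')|\le |A'|^{\aleph_0}$ for all $A'\equiv A$.
\end{enumerate}
\end{de}

Completeness is preserved by elementary equivalence. Every $N\prec P$ is complete, by quantifier elimination. If $B$ is complete (for instance, a model) and $P^B\subseteq A\subseteq B$, then $A$ is complete.

\subsection{Systems of models and higher amalgamation}

For $n\ge1$, put $[n]=\{0,\dots,n-1\}$. Let $\cP(n)$ be the set of subsets of $[n]$, and $\cP^-(n)$ the set of proper subsets. A \emph{good system} on one of these index sets is a suitably independent family $\langle A_s\rangle$, in which $A_s$ is a model of $T$ if $0\in s$ and of $T^P$ otherwise (see Definition \ref{de:good}).

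The theory $T$ is \emph{$n$-stable} if the union of each good $\cP^-(n)$-system is stable. It has \emph{$n$-existence} if each good $\cP^-(n)$-system extends to a good $\cP(n)$-system. The following statement comprises Theorems 2.8 and 7.2 and Corollaries 7.4 and 7.5 of \cite{SU25}.

\begin{theorem}\label{thm:full}
Assume that $T$ is $n$-stable for every $n$.
\begin{enumerate}
\item Let $A$ be the union of a good $\cP^-(n)$-system, and let $c$ be a possibly empty tuple with $\tp(c/A)\in S_*(A)$. Then there is a model $M$, locally constructible over $Ac$, with $P^M=P^A$.
\item $T$ has $n$-existence for every $n$.
\item Every $N\models T^P$ is the $P$-part of a model that is locally constructible over $N$.
\end{enumerate}
\end{theorem}

\subsection{Why is local isolation enough?}

To build a model over the union $B$ of a large system, one approximates $B$ by small sets $A\prec B$. Having built a model $M$ over $A$, one must know that $M\cup B$ is complete and is the union of a good system with one more coordinate.

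In \cite{SU25}, completeness comes from a general structure theory. Quantifier-free definability of types, $\lambda$-primary models and stationarization are imported from \cite{SU22}. Systems are then analysed one vertex at a time, along lexicographic initial segments of the cube \cite[Lemma 6.5, Corollary 6.6]{SU25}.

All of this can be avoided, because $M$ is locally constructible over $A$. If a type $\tp(e/A)$ is finitely satisfiable in a set $X$ of tuples from $A$, then $\tp(e/M)$ is finitely satisfiable in the same $X$ (Lemma \ref{lem:fs}). We use three choices of $X$.
\begin{itemize}
\item The tuples from $P^A$: local constructions preserve completeness and the $P$-part.
\item All tuples from $A$: the construction of $M$ is also a construction over $B$, so $M\cup B$ is complete.
\item The product of the members of the small system: $M$ and $B$ are independent in the sense required of a good system.
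\end{itemize}
Two further ingredients are needed. One is the density of locally isolated types over stable sets, which we obtain by counting types directly (Lemma \ref{lem:dense}). The other is a non-recursive description of good systems (Lemma \ref{lem:flat}), which removes the need for partial cubes.

\subsection{Previous work}

The induction on cardinality that trades size for dimension is due to Shelah \cite{She86}, and we use it as \cite{SU25} does. According to \cite{Pil26}, the structure side of \cite{She86}, which assumes that there are no two-cardinal models, is also treated in AlZurba's 2024 master's thesis. We have not seen that thesis.

Local isolation comes from classical stability theory \cite{Lac72}, \cite[Chapter IV]{She90}. Lemma \ref{lem:fs} is a variant of the familiar argument for Tarski--Vaught pairs \cite[Chapter XII]{She90}. Both parts of Corollary \ref{co:fs} are known; see \cite[Lemma 4.3, Fact 7.3]{SU25} and \cite{Usv25}. The statement of Lemma \ref{lem:dense} combines a result of \cite{Usv25}, quoted as \cite[Lemma 4.4]{SU25}, with \cite[Lemma 4.10]{SU25}. Its proof alternates splitting with adding witnesses in $P$. That idea underlies the ranks of \cite{PS85,SU22}, and Pillay \cite[Section 2]{Pil26} uses a countable tree of this kind for $\omega$-stability over $P$. Lemma \ref{lem:def} in the supplement is an instance of the Chang--Makkai argument \cite{Cha64,Mak64}. Our contribution is to show that these elementary tools, together with Lemmas \ref{lem:flat} and \ref{lem:stack}, prove the whole theorem.

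\section{Local constructibility}\label{sec:lc}

A formula $\chi(x)$ \emph{splits} $\theta(x)$ if both $\theta\wedge\chi$ and $\theta\wedge\neg\chi$ are consistent. We say that $\theta(x)$ \emph{decides} $\varphi(x,y)$ \emph{over} $A$ if no $\varphi(x,a)$ with $a\in A$ splits it.

\begin{de}\leavevmode
\begin{enumerate}
\item A type $p\in S(A)$ is \emph{locally isolated} if each parameter-free $\varphi(x,y)$ is decided over $A$ by some formula in $p$.
\item A \emph{local construction} over $A$ is a sequence of elements $\langle d_i:i<\gamma\rangle$ such that each $\tp(d_i/A\cup\{d_j:j<i\})$ is locally isolated. The set $A\cup\{d_i:i<\gamma\}$ is then \emph{locally constructible} over $A$.
\item A complete type is \emph{finitely satisfiable} in a set $X$ of tuples if each of its formulas is satisfied by a member of $X$. For $A\subseteq B$, we write $A\subseteq_t B$ if $\tp(b/A)$ is finitely satisfiable in $A$ for every tuple $b\in B$.
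\end{enumerate}
\end{de}

Note that $A\prec B$ implies $A\subseteq_t B$.

\begin{lem}\label{lem:fs}
Let $D$ be locally constructible over $A$, and let $X$ be a set of tuples from $A$. If $\tp(e/A)$ is finitely satisfiable in $X$, then so is $\tp(e/D)$.
\end{lem}

\begin{proof}
By induction along the construction, we may assume that $D=Ad$ with $\tp(d/A)$ locally isolated. Suppose $\models\varphi(d,a,e)$ with $a\in A$, and let $\theta\in\tp(d/A)$ decide $\varphi(x,yz)$ over $A$. The formula $\exists x\,(\theta(x)\wedge\varphi(x,a,z))$ is over $A$ and holds of $e$, so it holds of some $e'\in X$. As $\varphi(x,a,e')$ does not split $\theta$, it follows from $\theta$. Hence $\models\varphi(d,a,e')$.
\end{proof}

\begin{co}\label{co:fs}\leavevmode
\begin{enumerate}
\item If $D$ is locally constructible over a complete set $A$, then $D$ is complete and $P^D=P^A$.
\item If $A\subseteq_t B$, then a local construction over $A$ is a local construction over $B$.
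\end{enumerate}
\end{co}

\begin{proof}
(i) For each tuple $e\in P$, the type $\tp(e/A)$ is finitely satisfiable in $P^A$, and hence so is $\tp(e/D)$. Thus $D$ is complete. If $e\in P^D$, the formula $x=e$ shows that $e\in P^A$.

(ii) Let $d$ be a term of the construction, let $A'$ consist of $A$ and the earlier terms, and let $\theta\in\tp(d/A')$ decide $\varphi$ over $A'$. Suppose that $\theta$ is split by an instance $\varphi(x,a,b)$ with $a\in A'$ and $b\in B$. This is expressed by a formula in $\tp(b/A')$. By Lemma \ref{lem:fs} we can replace $b$ by a tuple from $A$, a contradiction. So $\theta$ decides $\varphi$ over $A'\cup B$.
\end{proof}

\section{A consequence of stability}\label{sec:stab}

Let $B$ be complete, and fix a cardinal $\kappa=\beth_\kappa>|B|$ of uncountable cofinality. Then $\kappa^{\aleph_0}=\kappa$. Choose a continuous elementary chain $\langle B_i:i\le\kappa\rangle$ with $B_0=B$, in which $B_{i+1}$ is $|B_i|^+$-saturated and has size at most $2^{|B_i|}$. We call this a \emph{tower} over $B$. Each $B_i$ is complete, $|B_i|<\kappa$ for $i<\kappa$, and $|B_\kappa|\le\kappa$.

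An extension $q\in S(B_{i+1})$ of $p\in S(B_i)$ is \emph{witnessing} if, whenever $(\exists z\in P)\,\psi(x,z)$ is in $p$, there is $d\in P^{B_{i+1}}$ with $\psi(x,d)\in q$.

\begin{obs}\label{obs:tree}
Suppose that types $p_\eta\in S(B_i)$, for $\eta\in 2^i$ and $i<\kappa$, increase along branches, and that $p_{\eta0}$ and $p_{\eta1}$ are always distinct witnessing extensions of $p_\eta$. Then $|S_*(B_\kappa)|\ge 2^\kappa>|B_\kappa|^{\aleph_0}$.
\end{obs}

\begin{proof}
The branches give $2^\kappa$ distinct types over $B_\kappa$. If $a$ realizes one of them, each formula over $B_\kappa a$ with a solution in $P$ has a solution in $P^{B_\kappa}$. So $B_\kappa a$ is complete, and the formulas $z=a_j$, for the entries $a_j$ of $a$, show that its $P$-part is $P^{B_\kappa}$.
\end{proof}

\begin{lem}\label{lem:dense}
Let $A$ be stable, $\tp(c/A)\in S_*(A)$, and $B=Ac$. Then every consistent formula over $B$ belongs to a locally isolated type over $B$.
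\end{lem}

\begin{proof}
It suffices to show that, given $\varphi(x,y)$, each consistent $\theta(x)$ over $B$ can be strengthened to a consistent formula over $B$ that decides $\varphi$ over $B$. We can then treat the countably many $\varphi$ in turn. Suppose this fails for $\theta$ and $\varphi$, and take a tower over $B$. By elementarity, for all $i$,
\begin{itemize}
\item[$(*)$] every consistent formula over $B_i$ that implies $\theta$ is split by some $\varphi(x,b)$ with $b\in B_i$.
\end{itemize}

We claim that each $p\in S(B_i)$ containing $\theta$ has two distinct witnessing extensions. Take a model $M\supseteq B_i$ of size $|B_i|$ containing a realization $a$ of $p$. By completeness, the type of an enumeration of $P^M$ over $B_i$ is finitely satisfiable in $B_i$, so it is realized in $B_{i+1}$. Moving $M$ and $a$ by an automorphism over $B_i$, we may assume $P^M\subseteq B_{i+1}$. Put $r=\tp(a/B_i\cup P^M)$. Every completion of $r$ over $B_{i+1}$ is a witnessing extension of $p$.

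Any finitely many formulas of $r$ are split by a common $\varphi(x,b)$ with $b\in B_{i+1}$: apply $(*)$ to their conjunction with $\theta$. By saturation, one $b\in B_{i+1}$ works for all formulas of $r$. Thus $r\cup\{\varphi(x,b)\}$ and $r\cup\{\neg\varphi(x,b)\}$ are both consistent, proving the claim.

Start with any type over $B$ containing $\theta$, apply the claim at successor steps, and take unions at limits. Observation \ref{obs:tree} gives $2^\kappa$ types in $S_*(B_\kappa)$. The set $F=B\setminus A$ is finite and disjoint from $P$. Hence $A'=B_\kappa\setminus F$ is an elementary extension of $A$, and $\tp(a/B_\kappa)\mapsto\tp(ac/A')$ injects $S_*(B_\kappa)$ into $S_*(A')$. Since $|A'|^{\aleph_0}\le\kappa$, this contradicts the stability of $A$.
\end{proof}

\section{Good systems}\label{sec:sys}

Let $I$ be $\cP(n)$ or $\cP^-(n)$. A family $\cA=\langle A_s:s\in I\rangle$ is regarded as a structure, namely its union with a predicate for each $A_s$. Its \emph{$P$-part} is the subfamily indexed by the $s$ with $0\notin s$. For $n\ge2$, its \emph{lower} and \emph{upper faces} are the families $\langle A_s\rangle$ and $\langle A_{s\cup\{n-1\}}\rangle$, indexed by those $s\subseteq[n-1]$ for which they are defined.

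\begin{de}[{\cite[Definition 6.2]{SU25}}]\label{de:good}
The family $\cA$ is a \emph{good system} if
\begin{itemize}
\item[(G1)] $A_s\cap A_t=A_{s\cap t}$ and $P^{A_s}=A_{s\setminus\{0\}}$; moreover $A_s\prec\cC$ if $0\in s$, and $A_s\prec P$ otherwise;
\item[(G2)] $\bigcup_{t\subsetneq s}A_t$ is stable whenever $0\in s\in I$;
\end{itemize}
and, when $n\ge2$,
\begin{itemize}
\item[(G3)] the $P$-part of the lower face is an elementary substructure of the $P$-part of the upper face;
\item[(G4)] any parameter-free formula satisfied by tuples $b_s\in A_s$ $(s\in I)$ is satisfied by tuples $b'_s\in A_{s\setminus\{n-1\}}$ such that $b'_s=b_s$ whenever $n-1\notin s$;
\item[(G5)] both faces are good systems.
\end{itemize}
\end{de}

\begin{re}
In the numbering of \cite{SU25}, these are clauses (ii)--(iv), (vi), (v), (vii) and (viii). The last three are read for $n\ge2$ only, in agreement with \cite[Section 2.3]{SU25}. Clause (v) also asks that the two $P$-parts in (G3) be good. This follows from (G5), since each clause passes from a family to its $P$-part.
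\end{re}

From now on we assume the following, which holds if $T$ is $n$-stable for every $n$.

\begin{hyp}\label{hyp}
For every $n$, if the union of a good $\cP^-(n)$-system is complete, then it is stable.
\end{hyp}

Under this hypothesis the recursion in Definition \ref{de:good} can be unwound. Below, $\prod_s Y_s$ denotes the set of sequences $(y_s)_s$ in which $y_s$ is a tuple from $Y_s$.

\begin{lem}\label{lem:flat}
A family $\cA$ satisfying \textup{(G1)} is good if and only if the following hold whenever $0<k<n$ and $u\subseteq\{k+1,\dots,n-1\}$:
\begin{itemize}
\item[$(E_{k,u})$] $\langle A_{s\cup u}:0\notin s\subseteq[k]\rangle\prec\langle A_{s\cup\{k\}\cup u}:0\notin s\subseteq[k]\rangle$;
\item[$(F_{k,u})$] for each $b\in\prod_{s\subsetneq[k]}A_{s\cup\{k\}\cup u}$, the type $\tp(b/A_{[k]\cup u})$ is finitely satisfiable in $\prod_{s\subsetneq[k]}A_{s\cup u}$.
\end{itemize}
\end{lem}

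\begin{proof}
We use induction on $|I|$. For $n\ge2$, the conditions with $k<n-1$ are exactly the conditions for the two faces, so they amount to (G5). Condition $(E_{n-1,\emptyset})$ is (G3). Condition $(F_{n-1,\emptyset})$ is (G4) with the fixed tuples treated as parameters from $A_{[n-1]}$, except that it omits $b_{[n]}$ when $[n]\in I$. The omission is harmless: quantify $b_{[n]}$ existentially, apply $(F_{n-1,\emptyset})$, and choose $b'_{[n]}$ in the model $A_{[n-1]}$, which now contains all the other tuples.

It remains to deduce (G2) from the conditions. Let $0\in s\in I$, and consider $\langle A_t:t\subsetneq s\rangle$, with $s$ renumbered in increasing order. Its conditions $(F)$ are special cases of those for $\cA$, and its conditions $(E)$ follow from those for $\cA$ by relativizing to a predicate. By induction it is a good system. Its union lies between $P^{A_s}$ and $A_s$, so it is complete, and hence stable by Hypothesis \ref{hyp}.
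\end{proof}

\begin{co}\label{co:flat}\leavevmode
\begin{enumerate}
\item Elementary substructures and extensions of good systems are good.
\item Let $A$ be the union of a good $\cP^-(n)$-system, and let $M\supseteq A$ be a model with $P^M=P^A$. Then setting $A_{[n]}=M$ gives a good $\cP(n)$-system.
\end{enumerate}
\end{co}

\begin{proof}
(i) Conditions (G1), $(E)$ and $(F)$ are expressed by sets of first order sentences.

(ii) Condition (G1) holds because $P^A=A_{[n]\setminus\{0\}}$. The index $[n]$ does not occur in $(E)$ or $(F)$.
\end{proof}

Call a set $B$ \emph{admissible} if it is complete and consists of the union of a good system $\langle B_s:s\in\cP^-(n)\rangle$, for some $n$, together with finitely many elements outside $P$. By Hypothesis \ref{hyp}, Lemma \ref{lem:dense} applies to every admissible set. We regard $B$ as a structure with predicates for the $B_s$ and constants for the extra elements. Its elementary substructures are then admissible too.

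\begin{lem}\label{lem:stack}
Let $B$ be admissible, let $A\prec B$ in the vocabulary just described, and let $M$ be a model that is locally constructible over $A$. Then $M\cup B$ is admissible.
\end{lem}

\begin{proof}
By Corollary \ref{co:fs}, $M\cup B$ is locally constructible over $B$, hence complete. Put $A_s=A\cap B_s$, and define a family indexed by $\cP^-(n+1)$ by
\[
D_{[n]}=M,\qquad D_s=A_s,\qquad D_{s\cup\{n\}}=B_s\qquad(s\subsetneq[n]).
\]
Its union is $M\cup B$, since the extra elements of $B$ lie in $A$. We check that it is good, using Lemma \ref{lem:flat}.

For $k<n$, conditions $(E_{k,u})$ and $(F_{k,u})$ are conditions of the good system $\langle A_s\rangle$ if $n\notin u$, and of $\langle B_s\rangle$ if $n\in u$. Condition $(E_{n,\emptyset})$ holds because $A\prec B$. For the same reason, if $b\in\prod_sB_s$ then $\tp(b/A)$ is finitely satisfiable in $\prod_sA_s$. By Lemma \ref{lem:fs} so is $\tp(b/M)$, and this is $(F_{n,\emptyset})$.

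For (G1), only the equalities $P^M=A_{[n]\setminus\{0\}}$ and $M\cap B_s=A_s$ need an argument. The first is Corollary \ref{co:fs}(i). The second follows by applying $(F_{n,\emptyset})$ to the formula $x=m$, for $m\in M\cap B_s$.
\end{proof}

\section{Existence property}\label{sec:ex}

\begin{theorem}\label{thm:main}
Over every admissible set $B$ there is a locally constructible model of cardinality $|B|$.
\end{theorem}

\begin{proof}
We use induction on $\lambda=|B|$.

Suppose $\lambda=\aleph_0$. By Lemma \ref{lem:dense}, any consistent formula in one variable over an admissible set has a solution whose type over that set is locally isolated. By Corollary \ref{co:fs}(i), adjoining this solution gives another admissible set. Starting from $B$, do this $\omega$ times, arranging that every consistent formula in one variable over every stage is eventually treated. The union is a model by the Tarski--Vaught test.

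Suppose $\lambda>\aleph_0$. Choose a continuous chain $\langle B^\alpha:\alpha\le\lambda\rangle$ of elementary substructures of the admissible structure $B$, with $B^\lambda=B$ and $|B^\alpha|\le|\alpha|+\aleph_0$. We define local constructions $\bar d^\alpha$ over $B^\alpha$, each an initial segment of the later ones, such that $M^\alpha=B^\alpha\cup\bar d^\alpha$ is a model of size at most $|\alpha|+\aleph_0$. By Corollary \ref{co:fs}(ii), $\bar d^\alpha$ is then a local construction over $B^\beta$ for all $\beta\ge\alpha$.

The countable case gives $\bar d^0$. Given $\bar d^\alpha$, the set
\[
B^{\alpha+1}\cup\bar d^\alpha=M^\alpha\cup B^{\alpha+1}
\]
is admissible by Lemma \ref{lem:stack}, and has size less than $\lambda$. By the induction hypothesis there is a local construction over it of a model of the same size. Append this construction to $\bar d^\alpha$ to obtain $\bar d^{\alpha+1}$. At a limit $\delta\le\lambda$, let $\bar d^\delta$ be the union of the earlier sequences. It is a local construction over $B^\delta$, and $M^\delta=\bigcup_{\alpha<\delta}M^\alpha$ is a model. Finally, $M^\lambda$ is as required.
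\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:full} and \ref{thm:intro}]
Since $T$ is $n$-stable for every $n$, Hypothesis \ref{hyp} holds, and the set $Ac$ in part (i) is admissible. Theorem \ref{thm:main} gives $M$, and $P^M=P^A$ by Corollary \ref{co:fs}(i). Part (ii) follows by Corollary \ref{co:flat}(ii). For part (iii), embed $N$ elementarily in $P$ and apply part (i) to the good $\cP^-(1)$-system $A_\emptyset=N$. This also proves Theorem \ref{thm:intro}.
\end{proof}

\section{Supplement: completeness of good systems}\label{sec:complete}

Stable sets are complete by definition, so $n$-stability includes the completeness of the unions concerned, as is explicit in \cite[Section 2.3]{SU25}. However, completeness is also proved separately in \cite[Corollary 6.6]{SU25}. To show that nothing has been hidden in the definition, we now derive it from Hypothesis \ref{hyp} alone, using Theorem \ref{thm:main}.

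\begin{lem}\label{lem:def}
Let $N\prec M$ be models with $P^N=P^M$, and let $m\in M$. For every $\varphi(x,y)$, the set $\varphi(m,N)$ is definable in $N$ with parameters.
\end{lem}

\begin{proof}
The model $N$ is stable, being the union of the good $\cP^-(2)$-system with $A_{\{0\}}=N$ and $A_\emptyset=A_{\{1\}}=P^N$. Take a tower $\langle B_i:i\le\kappa\rangle$ over $N$, and a $\kappa^+$-saturated elementary extension $(M^*,N^*)$ of the pair $(M,N)$. Suppose that $\varphi(m,N)$ is not definable in $N$. Then $\varphi(m,N^*)$ is not definable in $N^*$.

For an elementary map $f:B_i\to N^*$ with $i<\kappa$, let $p_f\in S(B_i)$ be the pullback of $\tp(m/f(B_i))$. As $P^{M^*}\subseteq N^*$, some $C\subseteq N^*$ of size $|B_i|$ contains $f(B_i)$ together with a solution in $P$ of each formula over $f(B_i)m$ that has one. By saturation and non-definability, there are $b_0,b_1\in N^*$ with the same type over $C$ and $\models\varphi(m,b_0)\wedge\neg\varphi(m,b_1)$. Extend $f^{-1}$ to an elementary map $g:Cb_0\to B_{i+1}$. For $j=0,1$, choose an elementary map $f_j:B_{i+1}\to N^*$ that agrees with $g^{-1}$ on $g(C)$ and sends $g(b_0)$ to $b_j$.

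Both $f_j$ extend $f$, and $p_{f_0},p_{f_1}$ are distinct witnessing extensions of $p_f$. Starting from the inclusion $N\to N^*$ and taking unions at limits, we get a tree as in Observation \ref{obs:tree}. This contradicts the stability of $N$.
\end{proof}

\begin{prop}
The union of every good $\cP^-(n)$-system is complete. Hence Hypothesis \ref{hyp} is equivalent to $n$-stability for all $n$.
\end{prop}

\begin{proof}
We use induction on $n$; for $n=1$ the union is $A_\emptyset\prec P$. Let $\langle D_s\rangle$ be a good $\cP^-(n+1)$-system. Passing to an elementary extension, we may assume that it is $\aleph_1$-saturated. Put
\[
M=D_{[n]},\qquad A=\bigcup_{s\subsetneq[n]}D_s,\qquad B=\bigcup_{s\subsetneq[n]}D_{s\cup\{n\}}.
\]
We must show that $M\cup B$ is complete. The sets $A$ and $B$ are unions of good $\cP^-(n)$-systems, so they are complete. By $(F_{n,\emptyset})$, the type over $M$ of any tuple from $B$ is finitely satisfiable in $A$. In particular, $A\subseteq_tB$.

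Theorem \ref{thm:main} gives a model $N$ that is locally constructible over $A$. A locally isolated type is implied by countably many of its formulas, and $M$ is $\aleph_1$-saturated. So we may copy the construction into $M$ over $A$, and assume $N\subseteq M$. Then $P^N=P^M$, and $N\cup B$ is complete by Corollary \ref{co:fs}.

Suppose that $\psi(m,b,z)$ has a solution in $P$, where $m\in M$ and $b\in B$. By Lemma \ref{lem:def}, some $\delta(y,z)$ over $N$ agrees with $\psi(m,y,z)$ on $N$. Since $P^M\subseteq N$, the formula
\[
(\forall z\in P)\,\bigl(\psi(m,y,z)\leftrightarrow\delta(y,z)\bigr)
\]
holds of every tuple from $A$. By finite satisfiability it holds of $b$. Therefore $\delta(b,z)$ has a solution in $P^{N\cup B}$, and this is a solution of $\psi(m,b,z)$.
\end{proof}

\end{document}
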